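\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the Loewy--Radwan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerstenhaber's theorem identifies the largest linear spaces of nilpotent matrices. Omladi\v{c} and \v{S}ivic obtained its analogue for spaces of $n\times n$ matrices with at most $k<n$ distinct eigenvalues: they proved the dimension bound conjectured by Loewy and Radwan and, for $k\ge3$, found all spaces that attain it. We give a short, self-contained proof of both results. The bound comes from a well chosen basis and one commutator, and the classification from one trace identity. No algebraic geometry, induction, or classification for $k=2$ is needed.
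\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Omladi\v{c} and \v{S}ivic \cite{OSi} that settled the Loewy--Radwan conjecture, including its case of equality (Theorem \ref{thm:main}). We begin with the background.

Let $k<n$ be positive integers and let $V$ be a subspace of $M_n(\C)$ in which no matrix has more than $k$ distinct eigenvalues. Everything below remains valid over any algebraically closed field of characteristic zero. The model for the study of such spaces is Gerstenhaber's theorem \cite{Ger}: a space of nilpotent matrices has dimension at most $\binom n2$, and only the conjugates of the space of strictly upper triangular matrices reach this value. A short proof was found by Mathes, Omladi\v{c} and Radjavi \cite{MOR}. Atkinson \cite{Atk} considered, more generally, spaces whose members all have several zero eigenvalues.

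Bounds on the number of distinct eigenvalues were taken up by Omladi\v{c} and \v{S}emrl \cite{OSe}, who treated $k=1$ and, under extra hypotheses, $k=2$ and $k=n-1$. Loewy and Radwan \cite{LR} found the maximal dimension for $k=2,3,n-1$ and conjectured the general formula. The extremal spaces for $k=2$ were classified by de Seguins Pazzis \cite{dSP}; see \cite{dSP2} for a recent account of the subject. The general result is the following.

\begin{thm}[Omladi\v{c} and \v{S}ivic]\label{thm:main}
Suppose that $1\le k<n$ and that no matrix in the subspace $V\subseteq M_n(\C)$ has more than $k$ distinct eigenvalues. Then
\[
\dim V\le\binom n2+\binom k2+1 .
\]
If $k\ge3$ and this is an equality, then for some $p\in\{0,1,\dots,n-k+1\}$ the space $V$ is conjugate to the space $V_p$ of all block matrices
\[
\begin{pmatrix}\lambda I+N&*&*\\0&*&*\\0&0&\lambda I+N'\end{pmatrix}.
\]
Here the diagonal blocks have sizes $p$, $k-1$ and $n-k+1-p$, the scalar $\lambda$ and the starred blocks are arbitrary, and $N,N'$ are arbitrary strictly upper triangular matrices.
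\end{thm}

Each $V_p$ satisfies the hypothesis and has dimension $\binom n2+\binom k2+1$, so the bound is sharp.

To our knowledge, the proof in \cite{OSi} is the only one in the literature. Following Draisma, Kraft and Kuttler \cite{DKK}, it obtains the bound from the Borel fixed point theorem on a Grassmannian. Its classification is an induction on $k$ that starts from the results of \cite{dSP} and uses two degenerations of $V$ together with computations of resultants and discriminants.

Our argument has two ideas. First, we choose a basis in which the strictly upper triangular members of $V$ form as small a space as possible. One commutator then gives
\[
\dim V\le\binom n2+k+\binom s2,
\]
where $s$ is the number of simple eigenvalues of some member of $V$. As $s\le k-1$, this proves the bound. In the case of equality with $k\ge3$ it also forces $s=k-1$, and then the remaining eigenvalue is a linear function on $V$, which can be subtracted. Second, once zero is always an eigenvalue of multiplicity at least $n-k+1$, the off-diagonal blocks satisfy a quadratic trace identity. A first use of this identity shows that the space contains many block diagonal matrices. A second use, with these matrices, gives the required shape.

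Several ingredients have earlier sources. Our choice of basis replaces the Borel-fixed spaces of \cite{DKK,OSi}, and the perturbation in Lemma \ref{lem:commutator} is the familiar argument at a point of maximal rank that goes back to Flanders \cite{Fla}. Diagonal matrices $E_{ii}-E_{jj}$ arising as commutators, a member with $k-1$ simple eigenvalues, and a pairing of opposite off-diagonal blocks all occur in \cite{OSi}. Counting dimensions by trace orthogonality is the method of \cite{MOR}, and the factorization in Lemma \ref{lem:linear} is a standard device. Proposition \ref{prop:zero} concerns the extremal case of Atkinson's problem. We believe its statement is essentially contained in \cite{Atk}, which we have not been able to consult, and we claim no novelty for it. None of these works is needed to read the proof; even Gerstenhaber's theorem is proved below.

The bound is established in Section \ref{sec:bound}. Section \ref{sec:prelim} contains two preliminary results, Section \ref{sec:zero} treats spaces with a multiple zero eigenvalue, and Section \ref{sec:max} completes the classification.

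\section{The dimension bound}\label{sec:bound}

We write $\U_n$ and $\N_n$ for the spaces of upper triangular and strictly upper triangular $n\times n$ matrices, $E_{ij}$ for the matrix units, and $e_i$ for the standard basis vectors. An eigenvalue is \emph{simple} if its algebraic multiplicity is one. For a subspace $V\subseteq M_n(\C)$, let $H(V)\subseteq\C^n$ be the space of diagonals of the matrices in $V\cap\U_n$. We say that $V$ is in \emph{general position} if
\[
\dim(V\cap\N_n)\le\dim(gVg^{-1}\cap\N_n)\quad\text{for every invertible }g.
\]
Clearly every subspace has a conjugate in general position.

\begin{lemma}\label{lem:commutator}
Let $V$ be in general position and let $0\ne N\in V\cap\N_n$. Then there are indices $i<j$ such that $N_{ij}\ne0$ and $e_i-e_j\in H(V)$.
\end{lemma}

\begin{proof}
Choose a nonzero entry $N_{ij}$ with $j-i$ minimal, and put $Y=E_{ji}$. The only nonzero column of $NY$ is the $i$-th. It equals the $j$-th column of $N$, which vanishes below row $i$. The only nonzero row of $YN$ is the $j$-th. It equals the $i$-th row of $N$, which vanishes to the left of column $j$. Hence $NY-YN$ is upper triangular with diagonal $N_{ij}(e_i-e_j)$, and it suffices to prove that $NY-YN\in V+\N_n$.

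Let $X_1,\dots,X_d\in V$ give a basis of the image of $V$ in $M_n(\C)/\N_n$. Put $g_t=I-tY$, so that $g_t^{-1}=I+tY$. By general position, the image of $g_tVg_t^{-1}$ in $M_n(\C)/\N_n$ has dimension at most $d$. For $t\ne0$ this image contains the classes of the $d+1$ matrices
\[
g_tX_1g_t^{-1},\ \dots,\ g_tX_dg_t^{-1},\qquad \frac{g_tNg_t^{-1}-N}{t}=NY-YN-tYNY,
\]
so these classes are linearly dependent. Dependence is expressed by the vanishing of minors, which are polynomials in $t$, so it persists at $t=0$. Thus $NY-YN$ is a linear combination of $X_1,\dots,X_d$ modulo $\N_n$.
\end{proof}

We can now prove the first assertion of Theorem \ref{thm:main}, with a supplement that will start the classification.

\begin{thm}\label{thm:bound}
Suppose that $1\le k<n$ and that no matrix in the subspace $V\subseteq M_n(\C)$ has more than $k$ distinct eigenvalues. Then $\dim V\le\binom n2+\binom k2+1$. If $k\ge3$ and equality holds, some member of $V$ has exactly $k-1$ simple eigenvalues.
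\end{thm}

\begin{proof}
We may assume that $V$ is in general position. Call two indices $i,j$ equivalent if $h_i=h_j$ for all $h\in H(V)$. Since $H(V)$ is not a finite union of proper subspaces, some $A\in V\cap\U_n$ has $A_{ii}\ne A_{jj}$ for all inequivalent $i,j$. The distinct eigenvalues of $A$ then correspond to the equivalence classes. So there are at most $k$ classes, and $\dim H(V)\le k$.

Let $\Sigma$ be the set of indices that form a class on their own. Then $s=|\Sigma|$ is the number of simple eigenvalues of $A$. We have $s\le k-1$, because $k$ singleton classes cannot cover $n>k$ indices.

If $i\ne j$ and $e_i-e_j\in H(V)$, then $i,j\in\Sigma$, since each of $1$ and $-1$ occurs only once in this vector. By Lemma \ref{lem:commutator}, every nonzero member of $V\cap\N_n$ therefore has a nonzero entry at a position $(i,j)$ with $i<j$ and $i,j\in\Sigma$. It follows that $\dim(V\cap\N_n)\le\binom s2$. As $\U_n$ has codimension $\binom n2$, we obtain
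\begin{align*}
\dim V&\le\binom n2+\dim H(V)+\dim(V\cap\N_n)\le\binom n2+k+\binom s2\\
&\le\binom n2+k+\binom{k-1}2=\binom n2+\binom k2+1.
\end{align*}
Equality requires $\binom s2=\binom{k-1}2$, which for $k\ge3$ means $s=k-1$.
\end{proof}

\noindent\textbf{Remark.} This section uses only that the field is infinite and that $1\ne-1$, and it applies the hypothesis only to triangular matrices. So the bound holds over every infinite field $\mathbb F$ of characteristic other than $2$, even if only the eigenvalues lying in $\mathbb F$ are counted. It is noted in \cite[Section 1.1]{dSP2} that the methods of \cite{OSi} do not reach this version of the problem. In characteristic $2$, the $2\times2$ matrices of trace zero are a counterexample with $k=1$.

\section{Preliminaries for the classification}\label{sec:prelim}

The first result we need is Gerstenhaber's theorem. A reader who is content to quote it from \cite{Ger} may skip the proof, whose second paragraph follows the method of \cite{MOR}.

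\begin{thm}[Gerstenhaber]\label{thm:ger}
A space $L\subseteq M_q(\C)$ of nilpotent matrices has dimension at most $\binom q2$. If equality holds, then $L$ is conjugate to $\N_q$.
\end{thm}

\begin{proof}
Put $L$ in general position. Since $H(L)=0$, Lemma \ref{lem:commutator} gives $L\cap\U_q=0$. So $L$ embeds in $M_q(\C)/\U_q$, which proves the bound. Now assume equality. The embedding is then onto, so some $J\in L$ has ones on the subdiagonal and zeros below it. This nilpotent matrix has rank at least $q-1$, so it is similar to a single Jordan block.

Next we show that $A^m\in L$ for all $A\in L$ and $m\ge1$. After a conjugation we may assume $A\in\N_q$. For $B,C\in L$, the coefficient of $t$ in $\tr((B+tC)^{m+1})=0$ gives $\tr(B^mC)=0$. Hence, with respect to the form $\tr(XY)$, both $A^m$ and the space $L\cap\U_q=L\cap\N_q$ are orthogonal to $L+\U_q$. Since $\dim L+\dim\U_q=q^2$, the spaces $(L+\U_q)^\perp$ and $L\cap\U_q$ have the same dimension. They therefore coincide, and $A^m\in L$. In particular, $L$ contains $AB+BA=(A+B)^2-A^2-B^2$ for all $A,B\in L$.

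Finally, conjugate $L$ so that $J=\sum_iE_{i,i+1}$, and suppose that some $B\in L$ is not upper triangular. Choose a nonzero entry $B_{i+d,i}$, first with $d\ge1$ maximal and then with $i$ minimal. Then $J^dB+BJ^d\in L$ is upper triangular, and its $(i,i)$ entry is $B_{i+d,i}\ne0$. This contradicts nilpotency. So $L\subseteq\N_q$, and the dimensions agree.
\end{proof}

The second result allows us to move the multiple eigenvalue to zero.

\begin{lemma}\label{lem:linear}
Let $V$ be as in Theorem \ref{thm:bound} and suppose that $A\in V$ has $k-1$ simple eigenvalues. Then there is a linear functional $\lambda$ on $V$ such that $\lambda(X)$ is an eigenvalue of $X$ of multiplicity at least $n-k+1$ for all $X\in V$. For $X=A$ the multiplicity is exactly $n-k+1$.
\end{lemma}

\begin{proof}
Regard $\chi(z,X)=\det(zI-X)$ as a polynomial in $z$ and the coordinates of $X\in V$. It is homogeneous and monic in $z$, so its irreducible factors are homogeneous and may be taken monic in $z$. Let $f$ be the product of the factors that occur once, and let $g$ be the product of the distinct factors that occur more than once.

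By Gauss's lemma, $fg$ is squarefree as a polynomial in $z$ over the field of rational functions on $V$. Its discriminant is thus a nonzero polynomial on $V$, and any $X$ at which it does not vanish has $\deg f+\deg g$ distinct eigenvalues. Hence $\deg f+\deg g\le k<n$, and in particular $g\ne1$. Every simple eigenvalue of $A$ is a root of $f(z,A)$, so $\deg f\ge k-1$. It follows that $\deg f=k-1$ and $\deg g=1$. Thus $g=z-\lambda(X)$ with $\lambda$ linear, and $\chi=fg^{n-k+1}$. The roots of $f(z,A)$ are exactly the simple eigenvalues of $A$, which gives the last assertion.
\end{proof}

\section{Structure of spaces with a multiple zero eigenvalue}\label{sec:zero}

In this section $n=r+q$ with $r,q\ge1$, and $W$ is a subspace of $M_n(\C)$ such that
\begin{equation}\label{eq:zero}
z^q\ \text{ divides }\ \det(zI-X)\quad\text{for all }X\in W.
\end{equation}
We write its members as
\[
X=\begin{pmatrix}P&Q\\R&S\end{pmatrix},\qquad P\in M_r(\C),\quad S\in M_q(\C).
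\]

\begin{lemma}\label{lem:trace}
Suppose that $W$ contains $A=D\oplus J$, where $D\in M_r(\C)$ is invertible and $J\in M_q(\C)$ is nilpotent. Then every $X\in W$ satisfies
\begin{equation}\label{eq:trace}
\sum_{j\ge0}\tr\bigl(D^{-j-1}QJ^jR\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Expand $G=(zI-A)^{-1}=G_1\oplus G_2$ as a formal Laurent series in $z$:
\[
G_1=-\sum_{j\ge0}z^jD^{-j-1},\qquad G_2=\sum_{j\ge0}z^{-j-1}J^j .
\]
By \eqref{eq:zero} and the invertibility of $D$, no negative power of $z$ occurs in
\[
\det(I-tGX)=\frac{\det(zI-A-tX)}{z^q\det(zI-D)}.
\]
The coefficients of $t$ and $t^2$ on the left are $-\tr(GX)$ and $\frac12\bigl((\tr GX)^2-\tr((GX)^2)\bigr)$. So no negative power of $z$ occurs in
\[
\tr((GX)^2)=\tr((G_1P)^2)+2\tr(G_1QG_2R)+\tr((G_2S)^2).
\]
The first term on the right involves only exponents $\ge0$, and the last only exponents $\le-2$. Hence the coefficient of $z^{-1}$ in $\tr(G_1QG_2R)$ vanishes, which is \eqref{eq:trace}.
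\end{proof}

\begin{prop}\label{prop:zero}
Suppose that $\dim W\ge r^2+rq+\binom q2$ and that zero has multiplicity exactly $q$ as an eigenvalue of some $A\in W$. Then, after a conjugation, there is $p\in\{0,\dots,q\}$ such that for every $X\in W$ the block $S$ is strictly upper triangular, the first $p$ columns of $Q$ are zero, and the last $q-p$ rows of $R$ are zero.
\end{prop}

\begin{proof}
\emph{Step 1: the block diagonal members.} Conjugate $W$ so that $A=D\oplus J$ as in Lemma \ref{lem:trace}. The linear map $\Lambda(Q)=\sum_{j\ge0}D^{-j-1}QJ^j$ on $r\times q$ matrices is bijective, because $D\Lambda(Q)-\Lambda(Q)J=Q$. So $\tr(\Lambda(Q)R)$ is a nondegenerate quadratic form on the $2rq$-dimensional space of pairs $(Q,R)$. By \eqref{eq:trace} it vanishes on the image of $W$ under $X\mapsto(Q,R)$, and this image therefore has dimension at most $rq$. The kernel $W_0$, which consists of the block diagonal members of $W$, thus has dimension at least $r^2+\binom q2$.

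Let $P\oplus S\in W_0$. For all but finitely many $t$ the matrix $P+tD$ is invertible, and then \eqref{eq:zero} forces $(S+tJ)^q=0$. This polynomial identity also holds at $t=0$, so $S$ is nilpotent. Hence $W_0\subseteq M_r(\C)\oplus L$ for a space $L$ of nilpotent matrices. By Theorem \ref{thm:ger} and the dimension of $W_0$, a change of basis in the last $q$ coordinates gives
\begin{equation}\label{eq:diag}
W_0=M_r(\C)\oplus\N_q .
\end{equation}

\emph{Step 2: the block $S$.} By \eqref{eq:diag}, $W$ contains $E=I_r\oplus0$. For $X\in W$, the coefficient of $t^r$ in $\det(zI-X+tE)$ is $\det(zI-S)$. By \eqref{eq:zero} it is divisible by $z^q$, so $S$ is nilpotent. The blocks $S$ of the members of $W$ thus form a space of nilpotent matrices containing $\N_q$. By Theorem \ref{thm:ger} this space is $\N_q$.

\emph{Step 3: the blocks $Q$ and $R$.} By \eqref{eq:diag}, the identity \eqref{eq:trace} now holds for every invertible $D$ and every $J\in\N_q$. Taking $J=0$ gives $\tr(D^{-1}QR)=0$. Taking $J=E_{ab}$ with $a<b$ then gives $\tr(D^{-2}QE_{ab}R)=0$. Every invertible matrix has a square root, and invertible matrices span $M_r(\C)$. So $QR=0$ and $QE_{ab}R=0$. In terms of the columns $Q_a$ of $Q$ and the rows $R^b$ of $R$, every $X\in W$ satisfies
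\[
\sum_{a=1}^qQ_aR^a=0\qquad\text{and}\qquad Q_aR^b=0\quad(a<b).
\]
If $R=0$ throughout $W$, take $p=0$. Otherwise let $p$ be the largest index such that $R^p\ne0$ for some $X\in W$. For any such $X$, the second relation gives $Q_a=0$ for $a<p$. The first relation then reduces to $Q_pR^p=0$, so $Q_p=0$ as well. These matrices $X$ form the complement of a proper subspace of $W$, so they span $W$. Hence $Q_1=\dots=Q_p=0$ throughout $W$.
\end{proof}

\section{Structure of the extremal spaces}\label{sec:max}

It remains to combine the results above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is contained in Theorem \ref{thm:bound}. Suppose that $k\ge3$ and that equality holds, and put $r=k-1$ and $q=n-k+1$. By Theorem \ref{thm:bound}, some $A\in V$ has $k-1$ simple eigenvalues. Take $\lambda$ from Lemma \ref{lem:linear} and let
\[
W=\{X-\lambda(X)I:X\in V\}.
\]
This space satisfies \eqref{eq:zero}, and zero has multiplicity exactly $q$ as an eigenvalue of $A-\lambda(A)I$. Since $V\subseteq W+\C I$, we have
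\[
\dim W\ge\binom n2+\binom k2=r^2+rq+\binom q2 .
\]
By Proposition \ref{prop:zero}, after a conjugation all members of $W$ have the form
\[
\begin{pmatrix}*&0&*\\ *&N&*\\0&0&N'\end{pmatrix}
\]
with diagonal blocks of sizes $r$, $p$, $q-p$ and with $N,N'$ strictly upper triangular. Interchanging the first two groups of basis vectors takes $W+\C I$, and hence $V$, into $V_p$. As $\dim V=\dim V_p$, the space $V$ is conjugate to $V_p$.
\end{proof}

\end{document}
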